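# Computational Hardness of Consensus Halving with Single-Block Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study consensus halving when the valuation of every agent is uniform on a single interval. We prove that finding an $\epsilon$-approximate solution is PPA-complete when $\epsilon$ is polynomially small. This answers a question of Filos-Ratsikas, Hollender, Sotiraki and Zampetakis, who proved hardness for two intervals per agent. We also give a polynomial-time algorithm for every fixed $\epsilon>0$. The single-block problem therefore has a PTAS, but no FPTAS unless every problem in PPA is solvable in polynomial time.

## 1 Introduction

In the *consensus halving* problem there are $n$ agents, each with a probability measure on a line segment. The task is to make at most $n$ cuts and label the pieces $+$ or $-$ so that every agent gives the two parts equal value. In an $\epsilon$-approximate solution the two values may differ by $\epsilon$. The problem models the division of land or time between two parties in a way that every observer finds fair. A solution always exists [HR65, SS03].

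Filos-Ratsikas and Goldberg [FG18, FG19] proved that finding an approximate solution is PPA-complete. This was the first natural complete problem for PPA, and the hardness of necklace splitting and of the discrete ham sandwich problem was derived from it. It is therefore of interest to know how simple the valuations can be before the problem becomes easy.

A valuation is *$k$-block* if it is uniform on a union of at most $k$ intervals. Filos-Ratsikas, Hollender, Sotiraki and Zampetakis [FHSZ23] proved PPA-completeness for two blocks and polynomially small $\epsilon$. Deligkas, Fearnley, Hollender and Melissourgos [DFHM22] proved it for three blocks and every constant $\epsilon<1/5$.

The most basic case is that of a *single block*. We are given $n$ intervals, and half of each must be labeled $+$. For example, no single cut serves both $[0,2]$ and $[1,3]$, but cuts at $1$ and $2$ do. For this case, [FHSZ23] gave a polynomial-time algorithm for $\epsilon=1/2$, and another algorithm for intervals with bounded overlap. They asked whether the general single-block problem is PPA-hard or polynomial-time solvable. To our knowledge the question has remained open. We answer it as follows.

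**Theorem 1.1 (Main).** *For every constant $c>0$, finding a $(1/n^c)$-approximate consensus halving for $n$ agents with single-block valuations is PPA-complete. The problem remains PPA-hard if $n+n^{1-c}$ cuts are allowed.*

With three blocks, hardness persists for constant $\epsilon$. Our second result shows that a single block behaves differently.

**Theorem 1.2.** *For every $\epsilon\in(0,1/2]$, an $\epsilon$-approximate consensus halving for $n$ agents with single-block valuations can be found in time $(n/\epsilon)^{O(1/\epsilon)}\cdot\mathrm{poly}(L)$, where $L$ is the input length.*

Theorem 1.2 does not extend to two blocks unless PPA is easy. A short reduction from [DFHM22], given in Appendix B, shows that two blocks are PPA-hard for $\epsilon=1/20$.

### 1.1 Proof Overview

We outline the proof of Theorem 1.1. Describe a labeling by its *height function* $F$, which has slope $+1$ on pieces labeled $+$ and slope $-1$ on the others. An agent with interval $[a,b]$ asks only that $F(a)=F(b)$.

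This is the source of the difficulty. Once the order of the cuts and the endpoints is fixed, the conditions on the heights are difference constraints. One height can follow another with slope $1$, but it cannot be the negative of another, or the sum of two others. Earlier reductions build their gates from exactly these operations, using agents with separate input and output blocks.

We get around this with an idea from the PPAD-hardness proof of Chen, Chen, Peng and Yannakakis [CCPY22] for Hylland-Zeckhauser equilibria. They also face agents whose responses are unavoidably monotone. Their remedy is to approximate the desired continuous function by a long series of step functions, each computed by comparison agents, and to arrange that all unwanted contributions cancel.

We reduce from necklace splitting. There the function to be approximated is the imbalance of a color, which is a sum over many separated beads.

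**Variable gadgets.** Each bead is represented by two adjacent intervals, each with its own agent. Normally each interval contains one cut, at its midpoint, so $F$ forms a large peak or a large valley on it. Either shape has net change zero. The gadget therefore cancels out for every long agent that passes over it. Its sign can still be read from the height at a midpoint. An additional cut in the row of variable gadgets exchanges peaks and valleys everywhere to its right. Thus $q$ additional cuts encode a signing of the necklace with at most $q$ sign changes.

**Edge gadgets.** An edge gadget connects a bead to its color. It compares the height of the bead's peak or valley with the height at which the gadget is entered. It then moves the height up or down by a small, almost fixed step. The size of the step does not depend on the entering height, so the steps of consecutive gadgets add up. We place the edge gadgets of each color next to each other and cover them with one agent. She is satisfied only if the steps sum to zero.

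Every agent other than the color agents forces a cut in a segment of her own. This leaves one free cut per color. A free cut may spoil a gadget, but we subdivide the beads so finely that a few spoiled steps do not matter.

### 1.2 Related Work

The class PPA was defined by Papadimitriou [Pap94]. The first hardness result for consensus halving was the PPAD-hardness proved in [FFGZ18]. Exact solutions for more general valuations were studied in [DFMS21], a constant number of agents in [DFH22], and algorithms that use more than $n$ cuts in [AG21].

Several of our ingredients come from earlier work. Forcing cuts into private regions, and diluting the effect of stray cuts by replication, are techniques of [FFGZ18, FG18, FHSZ23]. The passage from a fractional to an integral necklace splitting goes back to Alon [Alo87]. The series of step functions with cancellation is the idea of [CCPY22], although we use no lemma from that paper. The gadgets that realize it with single-block agents are new, as far as we know.

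The bounded-overlap algorithm of [FHSZ23] is a dynamic program along the line. Ours runs over a recursive dissection, in the spirit of Arora [Aro98], and keeps one partial solution for each rounded state, as in [IK75].

## 2 Preliminaries

We use $[n]$ for $\{1,\ldots,n\}$ and $|I|$ for the length of an interval $I$. The notation $x=y\pm z$ means $|x-y|\le z$.

### 2.1 Consensus Halving

A *labeling* $\sigma$ of an interval consists of an initial sign in $\{+1,-1\}$ and a finite nondecreasing list of points of the interval, called *cuts*. The sign flips at each cut. Cuts may coincide, and they are counted with multiplicity. The *entering sign* at a point $t$ is the initial sign multiplied by $(-1)^k$, where $k$ is the number of cuts strictly to the left of $t$.

We write $\sigma(I)$ for the integral of the sign over $I$. The *height function* of a labeling of $[0,T]$ is $F(t)=\sigma([0,t])$. It is $1$-Lipschitz.

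**Definition 2.1 (Single-block consensus halving).** An instance consists of a domain $[0,T]$ and $n$ subintervals $I_i=[a_i,b_i]$, called *agents*, with rational endpoints $a_i<b_i$. An *$\epsilon$-solution* is a labeling $\sigma$ with at most $n$ cuts such that
$$|\sigma(I_i)|\le\epsilon|I_i|\qquad\text{for every } i\in[n].$$
An *exact solution* is a $0$-solution. Equivalently, it satisfies $F(a_i)=F(b_i)$ for every $i$.

Rescaling the domain does not change the problem. For general measures $\mu_i$, the condition above becomes $|\int\sigma\,d\mu_i|\le\epsilon$.

**Theorem 2.2 ([HR65, FG18]).** *Every instance with piecewise-constant densities has an exact solution. Finding an $\epsilon$-solution, for a given $\epsilon>0$, is in PPA.*

### 2.2 Necklace Splitting

**Definition 2.3 (Necklace splitting).** A *necklace* is a sequence of $m$ beads in $q$ colors, where each color occurs a positive even number of times. A *splitting* gives each bead a sign in $\{+1,-1\}$ so that the sequence of signs changes at most $q$ times and the signs of each color sum to zero.

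Every necklace has a splitting [GW85, AW86].

**Theorem 2.4 ([FG19]).** *Finding a splitting of a given necklace is PPA-complete.*

## 3 PPA-hardness

This section establishes the following theorem.

**Theorem 3.1.** *Finding a $(1/n^4)$-solution of a single-block instance with $n$ agents is PPA-hard, even when all endpoints are integers in $[0,n^3]$.*

Theorem 1.1 follows from this, the padding argument in Appendix A, and Theorem 2.2.

Section 3.1 collects three elementary facts, and Section 3.2 describes the reduction. Section 3.3 proves its correctness from two lemmas about the gadgets. These lemmas are proved in Sections 3.4 and 3.5.

### 3.1 Basic Facts

The first lemma allows us to work with exact solutions.

**Lemma 3.2.** *Suppose that $T$ and all endpoints are integers, and that $\epsilon<1/(2nT)$. Any $\epsilon$-solution can be turned into an exact solution in time polynomial in $T$ and the input length.*

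*Proof.* Let $\sigma$ be an $\epsilon$-solution with height function $F$. Call a unit interval $[t-1,t]$, for $t\in[T]$, *free* if its interior contains a cut. Consider the following system in the unknowns $\phi_0,\ldots,\phi_T$:

- $\phi_t-\phi_{t-1}=F(t)-F(t-1)$ if $[t-1,t]$ is not free;
- $-1\le\phi_t-\phi_{t-1}\le1$ if $[t-1,t]$ is free;
- $\phi_{b_i}-\phi_{a_i}=0$ for every $i\in[n]$.

In the first case the right-hand side is $+1$ or $-1$. So this is a system of difference constraints with integer constants. It is feasible unless its constraint graph has a simple cycle of weight at most $-1$.

The values $F(t)$ violate only the $2n$ inequalities that come from agents, and each of these by at most $\epsilon T$. Summing the constraints around a simple cycle shows that its weight is at least $-2n\epsilon T>-1$. Hence the system is feasible, and the Bellman-Ford algorithm finds a solution $\phi$.

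In each free interval, move all interior cuts except the first to the right endpoint. Moving the first cut across the interval then realizes any integral in $[-1,1]$. Choose the integral $\phi_t-\phi_{t-1}$. The number of cuts is unchanged, as are the signs outside the free intervals. The result is an exact solution. ∎

The second lemma describes $F$ on a segment with few cuts.

**Lemma 3.3.** *Let $s<t$.*

1. *If $|F(t)-F(s)|<t-s$, then $(s,t)$ contains a cut.*
2. *Suppose that $[s,t)$ contains exactly one cut, and let $y\in[s,t]$. If the entering sign at $s$ is $+1$, then*
$$F(y)=\min\{F(s)+(y-s),\ F(t)+(t-y)\}.$$
*If the entering sign at $s$ is $-1$, then*
$$F(y)=\max\{F(s)-(y-s),\ F(t)-(t-y)\}.$$

*Proof.* Without a cut in $(s,t)$, the function $F$ has constant slope $+1$ or $-1$ there. With one cut, it follows a line through $(s,F(s))$ and then a line of the opposite slope through $(t,F(t))$. ∎

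Given a necklace with $q$ colors, let $K=2q+2$. The *subdivided necklace* replaces every bead by $K$ consecutive copies of the same color. The third lemma says that it is enough to split this necklace approximately.

**Lemma 3.4.** *Let $\chi$ be a signing of the subdivided necklace with at most $q$ sign changes. Suppose that the signs of each color sum to at most $2q+1$ in absolute value. Then a splitting of the original necklace can be computed from $\chi$ in polynomial time.*

*Proof.* Call an original bead *mixed* if its copies receive both signs. Give every other bead the common sign of its copies.

Fix a color. Let $k$ be the number of its mixed beads, and let $z$ be the sum of the signs of its other beads. Then
$$K|z|\le kK+2q+1<(k+1)K,$$
so $|z|\le k$. The color occurs an even number of times, so $z+k$ is even. We can therefore sign its mixed beads so that they sum to $-z$.

Every bead now has the sign of one of its copies. The resulting sequence is a subsequence of $\chi$, so it has at most $q$ sign changes. ∎

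### 3.2 The Construction

Take a necklace with $m$ beads and $q$ colors. Number the beads of the subdivided necklace $1,\ldots,M$ from left to right, where $M=Km$. Set
$$r=M\qquad\text{and}\qquad d=3M^2.$$
Here $d$ is the height of a peak and $r$ is the size of a step.

The domain is a concatenation of *segments*, which are grouped into gadgets. We build it from left to right in three steps.

#### Step 1: Creating Variable Gadgets

For each $j\in[M]$, the variable gadget $V_j$ occupies $[4d(j-1),4dj]$. It consists of two segments of length $2d$. For each of them we create an agent whose interval is that segment. Let
$$w_j=4d(j-1)+d$$
be the midpoint of the first segment.

#### Step 2: Creating Edge Gadgets

Starting at $4dM$, we lay down one edge gadget $E_j$ for each $j\in[M]$, with no gaps between them. We order these gadgets so that those of each color are consecutive.

Let $s$ be the left end of $E_j$. Define
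$$t_1=s+2d,\qquad t_2=t_1+2d,\qquad t_3=t_2+d+1,\qquad t_4=t_3+2d,$$
and let $u=t_1+d$ and $v=t_2+r$. The gadget occupies $[s,t_4]$ and has four segments and four agents:

| Segment | Length | Agent | Condition imposed by the agent |
|---|---|---|---|
| $[s,t_1]$ | $2d$ | $[w_j,t_1]$ | $F(t_1)=F(w_j)$ |
| $[t_1,t_2]$ | $2d$ | $[s,t_2]$ | $F(t_2)=F(s)$ |
| $[t_2,t_3]$ | $d+1$ | $[u,t_3]$ | $F(t_3)=F(u)$ |
| $[t_3,t_4]$ | $2d$ | $[v,t_4]$ | $F(t_4)=F(v)$ |

The point $u$ lies in the second segment, and $v$ lies in the third. The *step* of the gadget is $\Delta_j=F(t_4)-F(s)$.

#### Step 3: Adding Color Agents

For each color, we create one agent whose interval is the union of the edge gadgets of that color.

This completes the instance. It can be built in polynomial time, and it has the following parameters.

**Fact 3.5.** *There are $6M$ segments and $n=6M+q$ agents. All endpoints are integers in $[0,T]$, where $T=(11d+1)M\le34M^3<n^3/2$.*

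### 3.3 Proof of Correctness

For the rest of Section 3, fix an exact solution with height function $F$. Let $\chi_j$ be the entering sign at the left end of $V_j$.

When counting cuts, we regard every segment and every gadget as containing its left end but not its right end. A gadget is *clean* if each of its segments contains exactly one cut. The two kinds of gadgets behave as follows.

**Lemma 3.6.** *The function $F$ vanishes at the ends of all segments of variable gadgets. Moreover, for every $j\in[M]$:*

1. *Each segment of $V_j$ contains a cut, and $|F(w_j)|\le d$.*
2. *If $V_j$ is clean, then $F(w_j)=\chi_jd$, and $\chi_{j+1}=\chi_j$ when $j<M$.*

**Lemma 3.7.** *For every $j\in[M]$:*

1. *Each segment of $E_j$ contains a cut, and $|\Delta_j|\le r$.*
2. *If $E_j$ is clean and $F(w_j)=\chi d$ for some $\chi\in\{+1,-1\}$, then $\Delta_j=\chi r\pm1$.*

The first part of each lemma holds whether or not any gadget is clean.

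*Proof of Theorem 3.1 assuming Lemmas 3.6 and 3.7.* By Fact 3.5 we have $1/n^4<1/(2nT)$. So Lemma 3.2 turns any $(1/n^4)$-solution into an exact one in polynomial time. We show that the signs $\chi_1,\ldots,\chi_M$ of this exact solution satisfy the hypotheses of Lemma 3.4.

Each of the $6M$ segments contains a cut, and there are at most $6M+q$ cuts in total. Hence at most $q$ gadgets are not clean. By Lemma 3.6, the sequence $\chi_1,\ldots,\chi_M$ has at most $q$ sign changes.

Let $C\subseteq[M]$ be the set of beads of one color. The agent of that color requires
$$\sum_{j\in C}\Delta_j=0.$$
If $V_j$ and $E_j$ are both clean, the two lemmas give $|\Delta_j-\chi_jr|\le1$. There are at most $q$ other indices $j$, and for these $|\Delta_j-\chi_jr|\le2r$. Therefore
$$r\,\Big|\sum_{j\in C}\chi_j\Big|=\Big|\sum_{j\in C}(\chi_jr-\Delta_j)\Big|\le|C|+2qr\le(2q+1)r,$$
where we used $|C|\le M=r$.

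Lemma 3.4 now produces a splitting of the original necklace. The theorem follows from Theorem 2.4. ∎

### 3.4 Analysis of Variable Gadgets

*Proof of Lemma 3.6.* We have $F(0)=0$, and every segment of a variable gadget is an agent. So $F$ vanishes at the ends of all these segments, and by Lemma 3.3 each of them contains a cut. The point $w_j$ is at distance $d$ from a zero of $F$, so $|F(w_j)|\le d$.

Suppose that $V_j$ is clean. Lemma 3.3, applied to its first segment, gives $F(w_j)=\chi_jd$. The gadget contains exactly two cuts, so the entering signs at its two ends agree. ∎

### 3.5 Analysis of Edge Gadgets

*Proof of Lemma 3.7.* We use the notation of Step 2 and write
$$S=F(s),\qquad W=F(w_j),\qquad U=F(u).$$
The four agents of $E_j$ give
$$F(t_1)=W,\qquad F(t_2)=S,\qquad F(t_3)=U,\qquad F(t_4)=F(v).$$
In particular $\Delta_j=F(v)-F(t_2)$. Since $v-t_2=r$, we get $|\Delta_j|\le r$.

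This bound holds for every edge gadget, and the first edge gadget starts at height $0$. Hence
$$|S|\le Mr=d/3. \tag{1}$$

We now bound the change of $F$ on each segment.

- On each of the first two segments, it is $|W-S|\le4d/3<2d$, by (1) and Lemma 3.6.
- On the third segment, it is $|F(u)-F(t_2)|\le t_2-u=d<d+1$.
- On the fourth segment, it is $|F(v)-F(t_3)|\le t_3-v=d+1-r<2d$.

In every case the change is smaller than the length of the segment. By Lemma 3.3 each segment contains a cut, which proves the first part.

For the second part, suppose that $E_j$ is clean and $W=\chi d$. Reversing all signs gives another exact solution with the same cuts, and it negates both $\chi$ and $\Delta_j$. We may therefore assume that the entering sign at $s$ is $+1$. The entering signs at $t_1$ and $t_2$ are then $-1$ and $+1$.

Lemma 3.3, applied at the midpoint $u$ of the second segment, gives
$$U=\max\{W,S\}-d.$$
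Applied at the point $v$ of the third segment, it gives
$$F(v)=\min\{S+r,\ U+(d+1-r)\}.$$
Substituting the first equation into the second and subtracting $S$, we obtain
$$\Delta_j=\min\big\{r,\ \max\{W-S,\,0\}+1-r\big\}. \tag{2}$$

If $\chi=+1$, then (1) gives $W-S\ge2d/3\ge2r$, so $\Delta_j=r$ by (2). If $\chi=-1$, then $W-S<0$, so $\Delta_j=1-r$. In both cases $\Delta_j=\chi r\pm1$. ∎

## 4 A Polynomial-Time Approximation Scheme

We now prove Theorem 1.2. Rescale the domain to $[0,1]$, let $\ell$ be the length of the shortest agent, and set
$$\gamma=1/\lceil26/\epsilon\rceil.$$

An agent is sensitive only to errors comparable with her own length. We therefore dissect the domain at points that avoid all very short agents. It then suffices to remember a partial solution at logarithmically many scales.

### 4.1 The Algorithm

**Creating cells.** We build a binary tree of closed intervals, called *cells*, with root $[0,1]$. For a cell $J$, let
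$$\beta_J=\frac{\gamma|J|}{3n}.$$

A cell $J$ is split if it contains an endpoint of some agent and $|J|>\gamma\ell$. Its *split point* is the leftmost point of its closed middle third that is not interior to any agent of length less than $|J|/(3n)$. Such a point exists, because those agents have total length less than $|J|/3$.

Each child has length between $|J|/3$ and $2|J|/3$, and at most $4n$ cells are split at each depth. So the tree has height $H=O(L+\log(1/\epsilon))$ and $O(nH)$ cells. It has two further properties.

- **(P1)** A leaf that contains an endpoint of an agent has length at most $\gamma\ell$. In particular, no leaf contains an agent.
- **(P2)** If the split point of $J$ is interior to $I_i$, then $\beta_J\le\gamma|I_i|$.

**Signatures.** Let $\Gamma_J$ be the set of integer powers of $1+\gamma$ that lie in $[\beta_J,|J|]$. For $t\in[0,|J|]$, let $J[t]$ and $J\langle t\rangle$ be the prefix and the suffix of $J$ of length $t$. The *signature* of a labeling $\tau$ of $J$ consists of:

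1. its initial sign and its number of cuts;
2. the integer $\left\lfloor\dfrac{(H+2)\,\tau(J)}{\gamma|J|}\right\rfloor$;
3. for every $t\in\Gamma_J$, the *indices* $\left\lfloor\dfrac{\tau(J[t])}{\gamma t}\right\rfloor$ and $\left\lfloor\dfrac{\tau(J\langle t\rangle)}{\gamma t}\right\rfloor$.

**Filling the tables.** We process the cells from the leaves up. For each cell we generate *candidates*, and we store one candidate for each signature that occurs.

For a leaf $J$, divide $J$ into $12n(H+2)/\gamma^2$ equal parts. The candidates are all labelings with at most $\min\{2,n\}$ cuts, each at an end of one of these parts.

For a cell $J$ with left child $J_1$ and right child $J_2$, consider all pairs of stored labelings $\tau_1$ of $J_1$ and $\tau_2$ of $J_2$. Their concatenation $\tau$ is a candidate if:

- the sign after the last cut of $\tau_1$ (its initial sign, if it has no cuts) equals the initial sign of $\tau_2$;
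- $\tau$ has at most $n$ cuts;
- $|\tau(I_i)|\le\epsilon|I_i|$ for every agent $I_i\subseteq J$.

The algorithm outputs any labeling stored at the root. By construction, such a labeling is an $\epsilon$-solution.

### 4.2 Proof of Correctness

We must bound the size of the tables and show that the table at the root is not empty.

**Lemma 4.1.** *The labelings of a cell with at most $n$ cuts have at most $(H+2)\cdot(n/\epsilon)^{O(1/\epsilon)}$ distinct signatures.*

*Proof.* The first two items of the signature take $O(n(H+2)/\gamma)$ values. For consecutive elements $t$ and $t'=(1+\gamma)t$ of $\Gamma_J$, we have
$$\left|\frac{\tau(J[t'])}{t'}-\frac{\tau(J[t])}{t}\right|\le\frac{t'-t}{t'}+t\left(\frac1t-\frac1{t'}\right)\le2\gamma.$$
So consecutive prefix indices differ by at most $2$, and the first one takes $O(1/\gamma)$ values. The same holds for the suffix indices. The lemma follows from $|\Gamma_J|=O(\log(n/\gamma)/\gamma)$. ∎

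All numbers used by the algorithm have length polynomial in $L$ and $1/\epsilon$. Lemma 4.1 therefore gives the running time stated in Theorem 1.2.

To see that the tables are not empty, take an exact solution, which exists by Theorem 2.2. Assign each cut to one leaf that contains it. In each leaf with three or more cuts, replace these by one or two cuts. Do so without changing the parity of their number or the integral over the leaf. Call the resulting labeling $\sigma$.

The old and new height functions agree at the ends of every leaf, so inside a leaf they differ by at most its length. By (P1),
$$|\sigma(I_i)|\le2\gamma|I_i|\qquad\text{for every } i. \tag{3}$$
The assignment of cuts to leaves defines a restriction of $\sigma$ to every cell.

**Lemma 4.2.** *Let $J$ be a cell whose subtree has height $h$. Then $J$ stores a labeling $\tau$ with the following properties:*

- *(a) It has the same initial sign and the same number of cuts as the restriction of $\sigma$ to $J$.*
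- *(b) It satisfies $|\tau(J)-\sigma(J)|\le\dfrac{h+2}{H+2}\,\gamma|J|$.*
- *(c) For every $t\in\Gamma_J$, its prefix index at $t$ is within $18$ of $\sigma(J[t])/(\gamma t)$, and its suffix index at $t$ is within $18$ of $\sigma(J\langle t\rangle)/(\gamma t)$.*

*Proof.* We first note that (c) implies
$$|\tau(J[t])-\sigma(J[t])|\le21\gamma t+3\beta_J\qquad\text{for all } t\in[0,|J|], \tag{4}$$
and likewise for suffixes. To see this for $t>0$, let $t_0$ be the largest integer power of $1+\gamma$ with $t_0\le t$. If $t_0\ge\beta_J$, then the error is at most $19\gamma t_0+2(t-t_0)\le21\gamma t$. Otherwise $t<(1+\gamma)\beta_J$, and the error is at most $2t\le3\beta_J$.

We now argue by induction on $h$. It suffices to find a *candidate* that satisfies (a) and (c), and satisfies (b) with $h+1$ in place of $h+2$. Indeed, the stored labeling with the same signature also satisfies (a) and (c). Its integral over $J$ differs from that of the candidate by less than $\gamma|J|/(H+2)$.

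*Leaves.* Round the cuts of $\sigma$ in $J$ down to the grid. There are at most two of them, so the integral over any subinterval changes by at most
$$4\cdot\frac{\gamma^2|J|}{12n(H+2)}=\frac{\gamma\beta_J}{H+2}.$$
This is at most $\gamma|J|/(H+2)$. It is also at most $\gamma t$ for every $t\in\Gamma_J$. So the rounded labeling is a candidate of the required kind.

*Internal cells.* Let $\tau_1$ and $\tau_2$ be the labelings given by induction for the children $J_1$ and $J_2$. By (a), their signs match at the split point. Their concatenation $\tau$ satisfies (a), so it has at most $n$ cuts. Adding the bounds (b) for the children gives (b) for $\tau$ with $h+1$ in place of $h+2$.

We check (c) for prefixes; suffixes are symmetric. Let $t\in\Gamma_J$. If $t\le|J_1|$, then $t\in\Gamma_{J_1}$, because $\beta_{J_1}\le\beta_J$. In this case $\tau$ has the same index at $t$ as $\tau_1$, and there is nothing to prove.

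If $t>|J_1|$, then $|J|<3t$. Hence $t-|J_1|\le2t/3$ and $3\beta_{J_2}\le\gamma|J_2|\le2\gamma t$. Using (b) for $\tau_1$ and (4) for $\tau_2$, we get
$$|\tau(J[t])-\sigma(J[t])|\le\gamma|J_1|+21\gamma(t-|J_1|)+3\beta_{J_2}\le17\gamma t.$$
Rounding down adds less than $1$ to the error of the index, so (c) holds.

It remains to check the agents $I_i\subseteq J$. An agent contained in one child is already satisfied by $\tau_1$ or $\tau_2$. Any other agent has the split point in her interior, so $I_i$ is the union of a suffix of $J_1$ and a prefix of $J_2$. We have $\beta_{J_1}+\beta_{J_2}=\beta_J$, so (3), (4) and (P2) give
$$|\tau(I_i)|\le2\gamma|I_i|+21\gamma|I_i|+3\beta_J\le26\gamma|I_i|\le\epsilon|I_i|.$$
Thus $\tau$ is a candidate. ∎

Lemma 4.2, applied to the root, completes the proof of Theorem 1.2.

## 5 Discussion

Single-block consensus halving is PPA-complete for polynomially small error and solvable in polynomial time for every constant error. Two questions remain. Our reduction uses agents of very different lengths, and we do not know whether the problem stays hard when all intervals have the same length. We also do not know whether there is an approximation scheme with running time $f(\epsilon)\cdot\mathrm{poly}(L)$.

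## References

[AG21] N. Alon and A. Graur. Efficient splitting of necklaces. In *ICALP*, 2021.

[Alo87] N. Alon. Splitting necklaces. *Advances in Mathematics*, 63, 1987.

[Aro98] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *Journal of the ACM*, 45, 1998.

[AW86] N. Alon and D. B. West. The Borsuk-Ulam theorem and bisection of necklaces. *Proceedings of the AMS*, 98, 1986.

[CCPY22] T. Chen, X. Chen, B. Peng, and M. Yannakakis. Computational hardness of the Hylland-Zeckhauser scheme. In *SODA*, 2022. arXiv:2107.05746.

[DFH22] A. Deligkas, A. Filos-Ratsikas, and A. Hollender. Two's company, three's a crowd: Consensus-halving for a constant number of agents. *Artificial Intelligence*, 313, 2022.

[DFHM22] A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Constant inapproximability for PPA. In *STOC*, 2022.

[DFMS21] A. Deligkas, J. Fearnley, T. Melissourgos, and P. G. Spirakis. Computing exact solutions of consensus halving and the Borsuk-Ulam theorem. *Journal of Computer and System Sciences*, 117, 2021.

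[FFGZ18] A. Filos-Ratsikas, S. K. S. Frederiksen, P. W. Goldberg, and J. Zhang. Hardness results for consensus-halving. In *MFCS*, 2018.

[FG18] A. Filos-Ratsikas and P. W. Goldberg. Consensus halving is PPA-complete. In *STOC*, 2018.

[FG19] A. Filos-Ratsikas and P. W. Goldberg. The complexity of splitting necklaces and bisecting ham sandwiches. In *STOC*, 2019.

[FHSZ23] A. Filos-Ratsikas, A. Hollender, K. Sotiraki, and M. Zampetakis. Consensus-halving: Does it ever get easier? *SIAM Journal on Computing*, 52, 2023. Preliminary version in *EC*, 2020.

[GW85] C. H. Goldberg and D. B. West. Bisection of circle colorings. *SIAM Journal on Algebraic and Discrete Methods*, 6, 1985.

[HR65] C. R. Hobby and J. R. Rice. A moment problem in $L_1$ approximation. *Proceedings of the AMS*, 16, 1965.

[IK75] O. H. Ibarra and C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *Journal of the ACM*, 22, 1975.

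[Pap94] C. H. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *Journal of Computer and System Sciences*, 48, 1994.

[SS03] F. W. Simmons and F. E. Su. Consensus-halving via theorems of Borsuk-Ulam and Tucker. *Mathematical Social Sciences*, 45, 2003.

## Appendix A: Padding

Fix $c>0$, and take an instance from Theorem 3.1 with $n_0\ge2$ agents. Place $t=\lceil n_0^{4/c}\rceil$ copies of it side by side. The new instance has $n=tn_0$ agents and polynomial size, and $n^c\ge n_0^4$.

Consider a labeling with at most $n+n^{1-c}$ cuts that satisfies every agent up to error $1/n^c$. We have
$$n^{1-c}=\frac{tn_0}{n^c}<t,$$
so the labeling has fewer than $t(n_0+1)$ cuts. Some copy therefore has at most $n_0$ cuts in its interior. The restriction of the labeling to that copy is a $(1/n_0^4)$-solution of the original instance.

## Appendix B: Two Blocks

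We use the following result of [DFHM22]: for every constant $\epsilon<1/5$, finding an $\epsilon$-solution is PPA-hard when each agent is uniform on a union of at most three intervals. The consequence below needs only the standard negation gate, and it may be known.

**Claim B.1.** *Finding a $(1/20)$-solution is PPA-hard for $2$-block valuations.*

*Proof.* Take a $3$-block instance with $n$ agents. For each block $B$ of each agent, append a new interval $B'$ of length $\frac{10}{9}|B|$ to the domain. Place the new intervals belonging to one agent next to each other. Replace that agent by the following agents:

- for each of her blocks $B$, an agent who is uniform on $B\cup B'$;
- one agent who is uniform on the union of her new intervals.

In a $(1/20)$-solution $\sigma$, each block satisfies
$$|\sigma(B)+\sigma(B')|\le\frac{19}{180}|B|.$$
Hence $|\sigma(B')|\le\frac{199}{180}|B|<|B'|$, so $B'$ has a cut in its interior. This leaves at most $n$ cuts for the original domain.

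Now fix an original agent, and let $\lambda$ be the total length of her blocks. The agent who is uniform on her new intervals gives $\left|\sum_B\sigma(B')\right|\le\frac{10}{180}\lambda$. Therefore
$$\Big|\sum_B\sigma(B)\Big|\le\frac{29}{180}\lambda<\frac{\lambda}{6}.$$
So the restriction of $\sigma$ to the original domain is a $(1/6)$-solution of the $3$-block instance. ∎
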